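\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{(Main) Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The optimal degree in Turbiner's theorem]
{Linear operators with invariant subspaces:\\ the optimal degree in Turbiner's theorem}
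\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Turbiner, a differential operator preserving a
finite-dimensional irreducible module of a Lie algebra of first-order
operators is a polynomial in the generators plus an operator annihilating
the module. We prove that the degree of this polynomial is bounded in terms
of the order $k$ of the operator and the number $d$ of variables alone,
whatever the algebra and the module, and we find the best bound for all $d$
and $k$. It is $k$ for $d=1$ and $\binom{d+k}{d}-\binom{d+k-2}{d}-1$ for
$d\ge2$. The best bound is also found for matrix operators of every size.
For transitive algebras the growth in $k$ drops from $k^{d-1}$ to
$k^{d/2+O(\sqrt d)}$, and on compact Hermitian symmetric spaces the degree
never exceeds the order.
\end{abstract}
\maketitle

A.~Turbiner \cite{T}, in his study of the generalized Bochner problem, asked
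which linear differential operators preserve a given finite-dimensional space
of functions. His Main Theorem \cite[Section 5]{T} concerns a space $\cP$ that
is an irreducible module of a Lie algebra $\fg$ of first-order operators. It
states that every operator $T$ preserving $\cP$ has the form
\begin{equation}\label{rep}
T=p(J_1,J_2,\dots)+R,\qquad J_i\in\fg,\quad R\,\cP=0,
\end{equation}
with a non-commutative polynomial $p$ having constant coefficients.

We allow matrix operators as well. Functions are smooth on an open set
$\Omega\subset\R^d$ and take values in $\C^r$, operators have smooth
$r\times r$ matrix coefficients, and $\fg$ is any complex Lie algebra of
operators
\begin{equation}\label{gen}
J=\sum_{i=1}^d\xi_i(x)\partial_i+\eta(x)
\end{equation}
with scalar $\xi_i$ and matrix $\eta$ (see \cite{ST} for examples). The scalar
case is $r=1$. Throughout, $\cP\neq0$ is a finite-dimensional irreducible
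$\fg$-module of functions. Real and holomorphic operators are discussed in
Comment~3.

\begin{definition}
The \emph{degree} $\deg T$ of an operator $T$ preserving $\cP$ is the least
degree of a polynomial $p$ for which \eqref{rep} holds.
\end{definition}

To list the operators of order $k$ by means of \eqref{rep}, one needs a bound
for their degree. Finkel and Kamran \cite{FK} pointed out that the Burnside
theorem, on which \eqref{rep} rests, supplies none. By constructing bases of
monomials they showed that the order controls the degree for the standard
modules of $sl_2$, $sl_2\oplus sl_2$ and $sl_3$, as stated in \cite{T}, and
they noted that their method extends to $sl_{d+1}$. This is the closest earlier
work. The operators preserving a general space of functions were studied by
Kamran, Milson and Olver \cite{KMO} and by B\"ogvad and K\"allstr\"om
\cite{BK}. For globally defined operators on flag varieties, order and degree
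were compared by Borho and Brylinski \cite{BB}. We know of no earlier bound
that is independent of $\cP$ and valid in the generality of Turbiner's theorem.

Below we find the optimal such bound. Put
\begin{gather*}
H(d,k)=\binom{d+k}{d}-\binom{d+k-2}{d}\quad(d\ge2),\\
\delta(d,k,r)=\begin{cases}k+r-1,& d=1,\\ rH(d,k)-1,& d\ge2.\end{cases}
\end{gather*}
Our Main Theorem states that $\delta(d,k,r)$ is exactly the largest degree of
an operator of order at most $k$, taken over all $\fg$ and $\cP$. For scalar
operators in one, two and three variables it equals $k$, $2k$ and $k^2+2k$. For
scalar second-order operators in $d\ge2$ variables it equals $d(d+3)/2-1$.

Section~1 contains a quantitative form of the Burnside theorem. In Section~2 we
construct operators of degree $\delta(d,k,r)$ in one, two and more variables.
The general upper bound is proved in Section~3. Section~4 gives stronger bounds
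for projectivized representations and for transitive algebras. A determinant
needed in Section~2 is treated in the Appendix.

\section{Operators in a finite-dimensional representation}

Let $V=\cP^*$. If $T$ preserves $\cP$, denote by $T^t\in\End V$ the transpose of
$T|_\cP$. The operators $J^t$, $J\in\fg$, form an irreducible linear Lie
algebra. Such an algebra is either $\fs$ or $\fs\oplus\C\cdot1$, where $\fs$ is
semisimple. Let $G\subset GL(V)$ be the connected group with Lie algebra $\fs$.
Let $\cA_j\subset\End V$ be the span of the products of at most $j$ elements of
$\fs$, with $\cA_0=\C\cdot1$. Then
\begin{equation}\label{deg}
\deg T=\min\{j:\ T^t\in\cA_j\}.
\end{equation}

Choose a Borel subalgebra $\fb\subset\fs$ and a Cartan subalgebra in it. Let
$\fn^-$ be spanned by the negative root vectors, and let $v_+\in V$ be a highest
weight vector, of weight $\lambda$. The height $\hgt$ of an element of the root
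lattice is the sum of its coordinates in the simple roots. A vector of weight
$\nu$ has \emph{depth} $\hgt(\lambda-\nu)$, and $V^{(j)}$ denotes the span of
the weight vectors of depth at most $j$.

We call a subspace of $\End V$ \emph{stable} if it is invariant under
$\ad\fs$. Every stable subspace is a sum of irreducible ones, which we call
\emph{blocks}. For a block $M$, let $\hgt M$ be the height of its highest
weight. Its lowest weight then has height $-\hgt M$.

\begin{lemma}\label{L1}
\textup{(i)} If a $\fb$-invariant subspace $W\subset V$ contains a weight vector
of depth $m$, it contains weight vectors of all depths $0,1,\dots,m$. In
particular, if $W\ne0$, then $v_+\in W\subset V^{(\dim W-1)}$.

\textup{(ii)} If $A\ne0$ commutes with $\fn^-$, then $Av_+\neq0$. In particular,
for a block $M$ the space $Mv_+$ contains a weight vector of depth $\hgt M$.

\textup{(iii)} If $M$ is stable and $0\neq v\in V$, then
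$\dim Mv\ge\dim Mv_+$.
\end{lemma}

\begin{proof}
(i) A weight vector of positive depth is not killed by all the simple raising
operators, and each of them lowers the depth by one.

(ii) The first assertion follows from $V=U(\fn^-)v_+$. For the second, apply it
to a lowest weight vector of $M$.

(iii) The set of lines $[w]\in\mathbb P(V)$ with $\dim Mw\le\dim Mv$ is
non-empty, Zariski closed and $G$-invariant. By the Borel fixed point theorem it
contains a $\fb$-invariant line, and $[v_+]$ is the only such line.
\end{proof}

\begin{lemma}\label{L2}
Every block $M$ lies in $\cA_{\hgt M}$.
\end{lemma}

\noindent{\it Comment 1.} This is Kostant's bound for the generalized exponents
\cite{K}, and we recall its proof. It uses the following theorem of \cite{K}.
\begin{quote}
Identify $S(\fs)$ with the polynomials on $\fs$. The ideal generated by the
homogeneous invariants of positive degree is the ideal of all polynomials
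vanishing on the nilpotent cone $\mathcal N$. This cone is the closure of the
$G$-orbit of the sum $e_0$ of the simple root vectors.
\end{quote}

\begin{proof}
By the Burnside theorem the spaces $\cA_j$ exhaust $\End V$. Take the least $j$
with $M\subset\cA_j$. Then $M$ embeds in $\cA_j/\cA_{j-1}$. The algebra
$\bigoplus_i\cA_i/\cA_{i-1}$ is a quotient of $S(\fs)$. Homogeneous invariants
of positive degree vanish in it, because their symmetrizations act on $V$ as
scalars. So it is a quotient of $\C[\mathcal N]$, and there is a copy of $M$
among the functions of degree $j$ on $\mathcal N$.

The orbit of $e_0$ is dense, so some weight vector of this copy does not vanish
at $e_0$. The one-parameter subgroup of the adjoint torus on which all simple
roots equal $t$ sends $e_0$ to $te_0$. Hence the weight of this vector has
height $-j$, and $j\le\hgt M$.
\end{proof}

\begin{theorem}\label{burn}
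If $M\neq0$ is stable and $0\ne v\in V$, then $M\subset\cA_{\dim(Mv)-1}$.
\end{theorem}

\begin{proof}
We may assume that $M$ is a block. The space $Mv_+$ is $\fb$-invariant, so
Lemma~\ref{L1} gives $\dim Mv\ge\dim Mv_+\ge\hgt M+1$. Now apply
Lemma~\ref{L2}.
\end{proof}

We also need a classical criterion for a subalgebra to be parabolic (cf.\
\cite[Ch.~VIII, \S10]{B}). Orthogonal complements refer to the Killing form
$\kappa$ of $\fs$.

\begin{lemma}\label{L3}
Let $\fq\subset\fs$ be the stabilizer of a subspace $W\subset V$. If
$\fq^\perp\subset\fq$, or if $\fq$ has codimension at most one, then $\fq$ is
parabolic.
\end{lemma}

\begin{proof}
Suppose $\fq^\perp\subset\fq$. Then $\fq^\perp$ is an ideal of $\fq$. Let
$Y\in\fq^\perp$ have semisimple part $Y_s$. In a Cartan subalgebra containing
$Y_s$, define $Z$ by $\alpha(Z)=\overline{\alpha(Y_s)}$ for all roots $\alpha$.
As an operator on $V$, $Z$ is a polynomial in $Y_s$, hence in $Y$. So $Z$ lies
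in $\fq$ and commutes with $Y$, and
\[
0=\kappa(Y,Z)=\sum_\alpha|\alpha(Y_s)|^2 .
\]
Thus $\fq^\perp$ is a subalgebra consisting of nilpotent elements. It therefore
lies in the nilradical $\fn$ of some Borel subalgebra, and $\fq$ contains that
Borel subalgebra $\fn^\perp$.

Suppose the codimension is at most one, and $0\ne W\ne V$. The orbit of $W$ in
the Grassmannian has dimension at most one, so its boundary consists of fixed
points. Since $V$ is irreducible, there are none. The orbit is thus closed, and
the stabilizer is parabolic.
\end{proof}

\section{Operators with the hidden algebra $sl_2$}

All our examples come from the following construction. Start with an irreducible
module $V$ of a semisimple algebra $\fs$ and with a column
$\Phi=(\Phi_1,\dots,\Phi_r)$ of $V$-valued functions. Differential operators act
on the column, and $\End V$ acts on its values.

\begin{lemma}\label{L4}
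Suppose that $\fg$ is a Lie algebra of operators \eqref{gen} with
$\fg\Phi=\fs\Phi$, and that the vectors $\partial^\beta\Phi_a(x_0)$,
$|\beta|\le k$, $1\le a\le r$, span $V$. Then, on a neighbourhood of $x_0$, the
space $\cP=\{\ell\circ\Phi:\ell\in V^*\}$ is an irreducible $\fg$-module with
$\cP^*=V$, and every $A\in\End V$ equals $T^t$ for an operator $T$ of order at
most $k$. If $\Phi$ is polynomial, $T$ can be chosen with rational coefficients.
\end{lemma}

\begin{proof}
The spanning condition makes $\ell\mapsto\ell\circ\Phi$ injective. The identity
$J\Phi=X\Phi$ means that $J$ preserves $\cP$ and $J^t=X$. Choose a basis of $V$
among the vectors $\partial^\beta\Phi_a(x_0)$. The corresponding functions
$\partial^\beta\Phi_a$ give a basis at every nearby point. Expanding each
$A\Phi_a$ in this basis by Cramer's rule, we get $A\Phi=T\Phi$.
\end{proof}

Note that the span of these derivatives contains $\cA_k\Phi_a(x_0)$, as one sees
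by applying products of at most $k$ generators to $\Phi$.

For the rest of this section $n=\delta(d,k,r)$, and $V=V_n$ is the $sl_2$-module
with basis $u_0,\dots,u_n$ and operators
\[
fu_i=u_{i+1},\qquad eu_i=i(n-i+1)u_{i-1},\qquad Du_i=iu_i ,
\]
where $u_{-1}=u_{n+1}=0$. Here $[e,f]=n-2D$. Since $f^nu_0=u_n$, we have
$f^n\in\cA_n\setminus\cA_{n-1}$. In each case below we give $\Phi$ and operators
$J^{\pm},J^0$ spanning a copy of $sl_2$, such that
\begin{equation}\label{JPhi}
J^-\Phi=f\Phi,\qquad J^0\Phi=(D-\tfrac n2)\Phi,\qquad J^+\Phi=-e\Phi .
\end{equation}
These relations follow directly from the identities
\begin{gather*}
D\exp(xf)=\exp(xf)(D+xf),\qquad D\exp(ye)=\exp(ye)(D-ye),\\
e\exp(xf)=\exp(xf)\bigl(e+x(n-2D)-x^2f\bigr),\qquad e\,z^D=z\,z^De,
\end{gather*}
where $z^Du_i=z^iu_i$.

\subsection{One real variable}
Here $n=k+r-1$. Put $\Phi_a=\exp(xf)u_{a-1}$ and
\[
J^-=\partial_x,\qquad J^0=x\partial_x+\Lambda,\qquad
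J^+=x^2\partial_x+2x\Lambda-B ,
\]
where $\Lambda=\diag(a-1-\frac n2)$ and
$(B\varphi)_a=(a-1)(n-a+2)\varphi_{a-1}$. At $x=0$ the derivatives of order at
most $k$ are the vectors $u_0,\dots,u_{k+r-1}$, which span $V$. For $r=1$ this is
the representation (2) of \cite{T}.

\subsection{Two real variables}
Here $n+1=r(2k+1)$. Put $i_a=k+(a-1)(2k+1)$,
$\Phi_a=\exp(xf)\exp(ye)u_{i_a}$, $\Lambda=\diag(i_a-\frac n2)$ and
\[
J^-=\partial_x,\qquad J^0=x\partial_x-y\partial_y+\Lambda,\qquad
J^+=x^2\partial_x-(1+2xy)\partial_y+2x\Lambda .
\]
The space $\cA_ku_{i_a}$ contains $u_{i_a-k},\dots,u_{i_a+k}$. Hence the
derivatives of order at most $k$ at the origin span $V$.

\medskip
\noindent{\it Comment 2.} The degree can exceed the order for a familiar
algebra. Take the generators of $so_3$ in \cite[(101)]{T}, with the parameter
equal to $2$. They act irreducibly on
$\cP=\langle x,y,xy,1-x^2,1-y^2\rangle$, the harmonic quadratic forms written in
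an affine chart. The operator $T=x\partial_x\partial_y$ preserves $\cP$, and its
degree is $4$. Indeed, the invariant form identifies $\End\cP$ with
$\cP\otimes\cP$, and $T$ with a multiple of $x\otimes xy$. Multiplication modulo
$1+x^2+y^2$ maps $\cP\otimes\cP$ onto its nine-dimensional component. This map
kills $\cA_3$, but it does not kill $x\otimes xy$.

\subsection{Three or more real variables}
Denote the variables by $x,y,z$ and $t=(t_1,\dots,t_{d-3})$. We have
\[
\sum_kH(d,k)\tau^k=\frac{1+\tau}{(1-\tau)^d},\qquad
\sum_k(k+1)^2\tau^k=\frac{1+\tau}{(1-\tau)^3}.
\]
Consequently
\[
n+1=rH(d,k)=\sum_{a=1}^r\ \sum_{|\gamma|\le k}(k-|\gamma|+1)^2,
\]
where $\gamma$ runs over multi-indices with $d-3$ entries. By Lemma~\ref{LA} of
the Appendix there are real vectors $v_{a,\gamma}$ with
$\sum_{a,\gamma}\cA_{k-|\gamma|}v_{a,\gamma}=V$. Put
\[
\Phi_a=\exp(xf)\,z^D\exp(ye)\sum_{|\gamma|\le k}
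\frac{t^\gamma}{\gamma!}\,v_{a,\gamma},
\]
\[
J^-=\partial_x,\qquad J^0=x\partial_x+z\partial_z-\tfrac n2,\qquad
J^+=x^2\partial_x+2xz\partial_z-z\partial_y-nx .
\]
Apply to $\Phi_a$ the derivative $\partial_t^\gamma$ and products of at most
$k-|\gamma|$ generators. At the point $x=y=0$, $z=1$, $t=0$ the results span
$\cA_{k-|\gamma|}v_{a,\gamma}$. So the derivatives of order at most $k$ at this
point span $V$.

\begin{theorem}\label{low}
For all $d\ge1$, $k\ge0$, $r\ge1$ there are an algebra $\fg\cong sl_2$ of
operators \eqref{gen} with real polynomial coefficients, an irreducible module
$\cP$ with a basis of real polynomials, and an operator $T$ of order at most $k$
with real rational coefficients, such that $T\cP\subset\cP$ and
$\deg T=\delta(d,k,r)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L4} to the above data with $A=f^n$, and use \eqref{deg}.
\end{proof}

\section{General considerations}

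We return to arbitrary $\fg$ and $\cP$. Put
\[
\cF_k=\{T^t:\ T\cP\subset\cP,\ T\text{ has order at most }k\}.
\]
The leading coefficients of $J\in\fg$ are scalar, so the order of $[J,T]$ does
not exceed that of $T$. Hence $\cF_k$ is stable.

For $x\in\Omega$, let $v_{x,a}\in V$ be the functional
$\varphi\mapsto\varphi_a(x)$. Let $\cO_x^k\subset V$ be the span of the
functionals $\varphi\mapsto\partial^\beta\varphi_a(x)$ with $|\beta|\le k$,
$1\le a\le r$. This is the osculating space, the image of the transpose of the
Taylor map used in \cite{BK}. Put $W_x=\cO_x^0$, and let $\fq_x\subset\fs$ be
the stabilizer of $W_x$. Since $(T^tv_{x,a})(\varphi)=(T\varphi)_a(x)$, we have
\begin{equation}\label{osc}
\cF_kW_x\subset\cO_x^k .
\end{equation}
Together with Theorem~\ref{burn}, this already gives
$\deg T<r\binom{d+k}{d}$. To reach the optimal bound we use the Casimir operator.

\begin{lemma}\label{L5}
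The codimension of $\fq_x$ in $\fs$ is at most $d$. If $\fq_x$ is not
parabolic, then $d\ge2$ and $\dim\cO_x^k\le rH(d,k)$ for all $k$.
\end{lemma}

\begin{proof}
Take a $\kappa$-orthonormal basis $X_\mu$ of $\fs$ and operators $J_\mu\in\fg$
with $J_\mu^t=X_\mu$. Let $\xi^\mu\in\C^d$ be the vector of leading coefficients
of $J_\mu$ at $x$. Let $K$ be the kernel of the linear map $\fs\to\C^d$,
$X_\mu\mapsto\xi^\mu$. If the leading coefficients of $J$ vanish at $x$, then
$(J\varphi)(x)=\eta(x)\varphi(x)$, so $J^t$ preserves $W_x$. Thus
$K\subset\fq_x$, which proves the first assertion.

Suppose that $\fq_x$ is not parabolic. Then $d\ge2$ by Lemma~\ref{L3}. The
Casimir operator $\sum X_\mu^2$ is a scalar $c$, so $L=\sum J_\mu^2-c$
annihilates $\cP$. Its second-order symbol at $x$ is the scalar quadratic form
\[
Q(\zeta)=\sum_\mu\langle\xi^\mu,\zeta\rangle^2=\kappa(Y_\zeta,Y_\zeta),\qquad
Y_\zeta=\sum_\mu\langle\xi^\mu,\zeta\rangle X_\mu .
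\]
The vectors $Y_\zeta$, $\zeta\in\C^d$, fill $K^\perp$. If $Q$ vanished
identically, $K^\perp$ would be isotropic, and so
$\fq_x^\perp\subset K^\perp\subset K\subset\fq_x$. This contradicts
Lemma~\ref{L3}. Hence $Q\neq0$.

The equations $\partial^\beta(L\varphi)_a(x)=0$, with $|\beta|\le k-2$ and
$1\le a\le r$, are linear relations among the $r\binom{d+k}{d}$ functionals
spanning $\cO_x^k$. Their leading parts are $\zeta^\beta Q(\zeta)$, placed in
the $a$th component, so they are linearly independent. There are
$r\binom{d+k-2}{d}$ of them.
\end{proof}

\begin{lemma}\label{L6}
Suppose that $\fq_y$ is parabolic for every $y\in\Omega$. Then there are a point
$x$ and a choice of $\fb\subset\fq_x$ such that $v_+\in W_x$ and
\[
\cO_x^k\subset U_k(\fu)\,V^{(r-1)}\subset V^{(r-1+kd)} .
\]
Here $\fu\subset\fn^-$ is the nilradical of the parabolic subalgebra opposite
to $\fq_x$, and $U_k(\fu)$ is the span of the products of at most $k$ elements
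of $\fu$.
\end{lemma}

\begin{proof}
Pass to the open set where $\dim W_y$ is maximal. There $W_y\ne0$ depends
smoothly on $y$. Pass further to the open subset where $\dim\fq_y$ is minimal.
There $\fq_y$, being the kernel of $\fs\to\operatorname{Hom}(W_y,V/W_y)$, also
depends smoothly on $y$. Fix a point $x$ of this subset and choose
$\fb\subset\fq_x$.

The parabolic subalgebras of a given dimension form finitely many compact
$G$-orbits in the Grassmannian of $\fs$. So for $y$ near $x$ the algebra $\fq_y$
stays in the orbit of $\fq_x$. The big cell is a chart on this orbit, and
therefore
\[
\fq_y=\Ad(\exp Y(y))\,\fq_x
\]
with a smooth $\fu$-valued function $Y$, $Y(x)=0$.

The space $\exp(-Y(y))W_y$ is $\fb$-invariant, non-zero, and of dimension at
most $r$. By Lemma~\ref{L1}(i) it contains $v_+$ and lies in $V^{(r-1)}$. Thus
$v_{y,a}=\exp(Y(y))\,w_a(y)$, where $w_a$ is smooth with values in $V^{(r-1)}$.
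Differentiating at most $k$ times at $y=x$ gives the first inclusion.

For the second, let $-\alpha$ be a root of $\fu$. Then $\alpha$ involves a
simple root $\alpha_i$ such that $-\alpha_i$ is a root of $\fu$. Let $\theta$ be
the highest root of the simple ideal concerned. There is a chain of
$\hgt\theta$ roots from $\alpha_i$ to $\theta$, each obtained from the previous
one by adding a simple root. Their negatives are all roots of $\fu$. Hence
$\hgt\alpha\le\hgt\theta\le\dim\fu\le d$, the last inequality by
Lemma~\ref{L5}. So each element of $\fu$ raises the depth by at most $d$.
\end{proof}

\begin{main}
Let $\fg$ be a Lie algebra of first-order operators \eqref{gen} in $d$ variables,
acting on functions with $r$ components, and let $\cP$ be a finite-dimensional
irreducible $\fg$-module of functions. Every operator of order at most $k$ that
preserves $\cP$ is the sum of a polynomial of degree at most $\delta(d,k,r)$ in
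elements of $\fg$ and an operator annihilating $\cP$. For no triple $(d,k,r)$
can $\delta(d,k,r)$ be replaced by a smaller number.
\end{main}

\begin{proof}
The last assertion is Theorem~\ref{low}. By \eqref{deg}, it remains to show that
$\cF_k\subset\cA_{\delta(d,k,r)}$.

Suppose that some $\fq_x$ is not parabolic. Then $W_x\neq0$, and $d\ge2$. For
$0\ne v\in W_x$, inclusion \eqref{osc} and Lemma~\ref{L5} give
$\dim\cF_kv\le rH(d,k)$. The claim follows from Theorem~\ref{burn}.

Otherwise take $x$ and $\fb$ as in Lemma~\ref{L6}. For every block
$M\subset\cF_k$ we have $Mv_+\subset\cO_x^k\subset V^{(r-1+kd)}$. So
$\hgt M\le r-1+kd$ by Lemma~\ref{L1}(ii), and $\cF_k\subset\cA_{r-1+kd}$ by
Lemma~\ref{L2}. For $d=1$ this is the claim. For $d\ge2$ we have $H(d,0)=1$ and
\[
H(d,j)-H(d,j-1)=\binom{j+d-2}{d-2}+\binom{j+d-3}{d-2}\ge d\qquad(j\ge1).
\]
Hence $rH(d,k)-1\ge r(1+kd)-1\ge r-1+kd$.
\end{proof}

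\noindent{\it Comment 3.} The same proof applies to holomorphic operators on a
domain in $\C^d$. It also applies to real operators and an absolutely
irreducible real module: complexify, and take the real part of \eqref{rep}.
Irreducibility over $\R$ alone does not suffice even for \eqref{rep}, as
$\fg=\langle\partial_x\rangle$, $\cP=\langle\cos x,\sin x\rangle$,
$T=\cos x\,(\cos x-\sin x\,\partial_x)$ shows.

\medskip
\noindent{\it Comment 4.} For reducible modules there is no uniform bound, even
among the operators that admit a representation \eqref{rep}. Let $\fg$ be spanned
by $J=x\partial_x+(n+1)y\partial_y$, and let $\cP$ be spanned by the $x^iy^j$
with $0\le i,j\le n$, where $n\ge1$. The eigenvalues of $J$ are distinct, so the
first-order operator $x\partial_x$ agrees on $\cP$ with a polynomial in $J$. This
polynomial is non-zero and has $n+1$ roots, corresponding to the monomials $y^j$.

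\section{Transitive algebras}

In this section $r=1$ and $v_x=v_{x,1}$. We write $N$ for the number of positive
roots of $\fs$.

\subsection{Projectivized representations}
Suppose that every non-zero $v_x$ is a highest weight vector for some Borel
subalgebra. This holds when $\cP$ is the space of sections of a line bundle on a
flag variety of $G$, written in a chart, as in (2), (88), (103) and (126) of
\cite{T}. The algebras $\fq_x$ with $v_x\ne0$ are then conjugate parabolic
subalgebras.

\begin{theorem}\label{flag}
In this situation, let $T$ have order at most $k$ and preserve $\cP$, and assume
$\fs\neq0$.

\textup{(i)} We have $\deg T\le(h-1)k$, where $h$ is the largest Coxeter number
of a simple ideal of $\fs$.

\textup{(ii)} If the nilradical of $\fq_x$ is abelian, then $\deg T\le k$.
\end{theorem}

\begin{proof}
Take $x$ as in Lemma~\ref{L6}, and let $M\subset\cF_k$ be a block. Then
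$Mv_+\subset U_k(\fu)v_+$. All roots have height at most $h-1$, so (i) follows
from Lemmas~\ref{L1}(ii) and~\ref{L2}.

For (ii), let $\fl$ be the Levi factor of $\fq_x$ containing the Cartan
subalgebra, so that $\fn^-=\fu\oplus(\fn^-\cap\fl)$. The algebra $[\fl,\fl]$
kills $v_+$. Hence $B\mapsto Bv_+$ is a surjection of $[\fl,\fl]$-modules
$U_k(\fu)\to U_k(\fu)v_+$, and it splits.

Let $A$ be a lowest weight vector of $M$. Then $Av_+$ is killed by
$\fn^-\cap\fl$. So $Av_+=Bv_+$ for some $B\in U_k(\fu)$ commuting with
$\fn^-\cap\fl$. As $\fu$ is abelian, $B$ commutes with all of $\fn^-$.
Lemma~\ref{L1}(ii) gives $A=B\in\cA_k$, and therefore $M\subset\cA_k$.
\end{proof}

\noindent{\it Comment 5.} Part (ii) covers all compact Hermitian symmetric
spaces, with $\fg$ the full algebra of automorphisms, for every order and every
ample line bundle. The scalar irreducible cases of \cite{FK} are $\mathbb P^1$,
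$\mathbb P^1\times\mathbb P^1$ and $\mathbb P^2$. The hypothesis of (ii) cannot
be omitted. On the full flag variety of $sl_3$, take for $V$ the adjoint module.
Then $\cA_2v_+=V$, so by Lemma~\ref{L4} the space $\cF_2=\End V$ has dimension
$64$. On the other hand $\dim\cA_2\le45$.

\subsection{Arbitrary transitive algebras}
Call $\fg$ \emph{transitive} if its vector fields span $\C^d$ at some point $x$
with $v_x\neq0$. The examples of Section~2 with $r=1$ are transitive for
$d\le3$, so in these dimensions transitivity does not improve the Main Theorem.
In high dimensions it roughly halves the exponent of $k$.

\begin{theorem}\label{trans}
\textup{(i)} If $\fg$ is transitive, then every operator $T$ of order at most
$k$, $k\ge1$, that preserves $\cP$ satisfies
\[
\deg T\le C_d\,k^{\,1+\min(N,\,(d-1)/2)},
\]
where $C_d$ depends only on $d$.

\textup{(ii)} Let $p\ge2$ and $d=p^2+2$. There is a transitive realization of
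$sl_2\oplus sl_p$ in $d$ variables which has, for every large $k$, an irreducible
module preserved by an operator of order at most $k$ and degree at least
$c_d\,k^{1+N}$. Here $c_d>0$ and $N=1+p(p-1)/2$.
\end{theorem}

\begin{proof}
(i) Put $v=v_x$. By transitivity, every operator of order at most $l$ agrees at
$x$ with a polynomial of degree at most $l$ in the generators. So
$\cO_x^l=\cA_lv$. Each simple ideal $\fs'$ of $\fs$ is a block with
$\dim\fs'v\le d+1$. By Lemma~\ref{L1}, all roots therefore have height at most
$d$. Put $\sigma(l)=\dim\cA_lv_+$. We prove three inequalities.

First, for every integer $c\ge1$,
\begin{equation}\label{doub}
\sigma(cl)\le c^d\sigma(l).
\end{equation}
Indeed, $\bigoplus_l\cA_lv_+/\cA_{l-1}v_+$ is a graded quotient of $S(\fs)$. Its
part of degree one has dimension at most $d$, by Lemma~\ref{L1}(iii). So it is a
graded quotient of a polynomial ring in $d$ variables, and it has a basis of
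monomials closed under taking divisors. Replace each exponent $\beta_i$ by
$\lfloor\beta_i/c\rfloor$. This maps the basis monomials of degree at most $cl$
to those of degree at most $l$, with fibres of size at most $c^d$.

Second, arguing as in Joseph's proof of Bernstein's inequality, we have
\begin{equation}\label{bern}
\dim\cA_l\le\sigma(3dl)^2 .
\end{equation}
To see this, let $0\neq A\in\cA_l$. The weights of $\cA_l$ have heights between
$-dl$ and $dl$. So at most $2dl$ commutators with simple lowering operators turn
$A$ into a non-zero operator commuting with $\fn^-$. That operator does not kill
$v_+$. Expanding the commutators, we see that $A$ is non-zero on $\cA_{2dl}v_+$.
It maps this space into $\cA_{3dl}v_+$, and \eqref{bern} follows.

Third, let $M\subset\cF_k$ be a block, and put $m=\hgt M$ and
$\omega=\dim\cA_{2k}v$. Then
\begin{equation}\label{pack}
(m+1)\,\sigma(k)\le(2dk+1)\,\omega .
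\end{equation}
Indeed, $Mv\subset\cA_kv$ by \eqref{osc}, and $\cA_kM$ is stable. So
$\dim\cA_kMv_+\le\dim\cA_kMv\le\omega$. The space $Mv_+$ contains weight vectors
$w_j$ of all depths $j=0,\dots,m$. Each $\cA_kw_j$ has dimension at least
$\sigma(k)$ and involves only depths between $j-dk$ and $j+dk$. For $j$ divisible
by $2dk+1$ these spaces are independent, and there are at least
$(m+1)/(2dk+1)$ of them.

By \eqref{doub} and \eqref{bern},
$\omega\le\dim\cA_{2k}\le(6d)^{2d}\sigma(k)^2$. So \eqref{pack} gives both
\[
m<(2dk+1)(6d)^{2d}\sigma(k)\qquad\text{and}\qquad
m<(2dk+1)(6d)^{d}\sqrt{\omega}.
\]
Since $\cA_kv_+=U_k(\fn^-)v_+$, we have $\sigma(k)\le(k+1)^N$. We use the first
estimate when $N\le(d-1)/2$, and the second otherwise. If $\fq_x$ is not
parabolic, then $\omega\le H(d,2k)=O(k^{d-1})$ by Lemma~\ref{L5}. If $\fq_x$ is
parabolic, we may take $v_+=v$, and $Mv_+\subset\cA_kv_+$ gives $m\le dk$
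directly. In every case Lemma~\ref{L2} completes the proof.

(ii) Let $\rho$ be the half-sum of the positive roots of $sl_p$. Put
$l=\lfloor k/2\rfloor$ and $c=\lfloor l/\hgt(2\rho)\rfloor$. The irreducible
$sl_p$-module $V'$ of highest weight $c\rho$ has dimension
$q=(c+1)^{p(p-1)/2}$. The blocks of $\End V'$ have height at most
$\hgt(2c\rho)\le l$. By Lemma~\ref{L2}, every endomorphism of $V'$ is a polynomial
of degree at most $l$ in $sl_p$.

Let $n+1=q(l+1)^2$. By Lemma~\ref{LA}, choose $v_1,\dots,v_q\in V_n$ whose images
under the polynomials of degree at most $l$ in $sl_2$ span $V_n$. With a basis
$w_b$ of $V'$, put $v=\sum v_b\otimes w_b\in V=V_n\otimes V'$. Then
$\cA_{2l}v=V$.

Apply Lemma~\ref{L4} to $\Phi(g)=gv$ near the identity of
$SL_2(\R)\times SL_p(\R)$, with $\fg$ spanned by the right-invariant vector
fields. The endomorphism $f^n\otimes1$ comes from an operator of order at most
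$k$. Its degree is $n$, and $n\ge c_dk^{1+N}$ for large $k$.
\end{proof}

\noindent{\it Comment 6.} Adding a variable $t$ and the generator $\partial_t$
preserves transitivity and changes no degree. Take
$p=\lfloor\sqrt{d-2}\rfloor$ in (ii). It follows that for fixed $d\ge6$ and large
$k$, the largest degree for transitive algebras lies between constant multiples
of $k^{2+p(p-1)/2}$ and $k^{(d+1)/2}$. Both exponents are $d/2+O(\sqrt d)$.

\medskip
\noindent{\bf Concluding remarks.}

(I). The Main Theorem turns \eqref{rep} into a finite ansatz whose degree does
not depend on $\cP$. For instance, modulo annihilators, every scalar second-order
operator in the plane that preserves an irreducible module is a polynomial of
degree at most four in the generators. By Comment~2, quadratic polynomials do not
suffice.

(II). Two questions are left open. We have not determined the exact bound for
transitive algebras when $d\ge4$. Also, for $d\ge3$ our extremal operators have
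rational coefficients, and we do not know the best bound when $T$, like $\fg$ and
$\cP$, is required to be polynomial on all of $\R^d$.

\appendix
\section{A determinant for the algebra $sl_2$}

We use the module $V_n$ and the operators $e,f,D$ of Section~2.

\begin{lemma}\label{LA}
Let $k_1,\dots,k_q\ge0$ be integers and let $n+1=\sum_b(k_b+1)^2$. There are real
vectors $v_1,\dots,v_q\in V_n$ with $\sum_b\cA_{k_b}v_b=V_n$.
\end{lemma}

\begin{proof}
Put $S_j=e^j$ for $j\ge0$ and $S_j=f^{-j}$ for $j<0$. For $0\le i\le n$, define
$a_j(i)$ by $S_ju_{i+j}=a_j(i)u_i$ if $0\le i+j\le n$, and put $a_j(i)=0$
otherwise. In the first case $a_j(i)\ne0$. Choose distinct numbers
$\varepsilon_b\in[0,1)$, and for $\tau>0$ put
\[
v_b=\sum_{i=0}^n\tau^{(i+\varepsilon_b)^2}u_i .
\]
There are exactly $n+1$ vectors
\[
D^lS_jv_b\in\cA_{k_b}v_b,\qquad 1\le b\le q,\quad |j|\le k_b,\quad
0\le l\le k_b-|j| .
\]
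We show that their determinant $\Delta(\tau)$ is non-zero for small $\tau$.

Group these columns according to the pair $\pi=(b,j)$. The group $\pi$ has
$m_\pi=k_b-|j|+1\ge1$ columns. The numbers $s_\pi=j+\varepsilon_b$ are pairwise
distinct. The entry in row $i$ and column $(\pi,l)$ is
$i^la_j(i)\tau^{(i+s_\pi)^2}$. The Laplace expansion along the groups gives
\[
\Delta(\tau)=\sum_{(I_\pi)}\pm\prod_{\pi=(b,j)}\Bigl(
\prod_{\substack{i,i'\in I_\pi\\ i<i'}}(i'-i)\
\prod_{i\in I_\pi}a_j(i)\,\tau^{(i+s_\pi)^2}\Bigr),
\]
where the sum is over the partitions of $\{0,\dots,n\}$ into sets $I_\pi$ with
$|I_\pi|=m_\pi$. The exponent of $\tau$ in a term is
\[
\sum_{i=0}^ni^2+\sum_\pi m_\pi s_\pi^2+2\sum_\pi s_\pi\sum_{i\in I_\pi}i .
\]
Suppose $s_\pi>s_{\pi'}$ and some $i\in I_\pi$ exceeds some $i'\in I_{\pi'}$.
Exchanging $i$ and $i'$ strictly lowers the exponent. So the minimum is attained
by exactly one partition, the one in which the groups occupy consecutive
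intervals of rows in decreasing order of $s_\pi$.

It remains to check that this term has a non-zero coefficient, that is, that
$0\le i+j\le n$ whenever $i\in I_{(b,j)}$. If $j>0$, the $j$ non-empty groups
$(b,j-1),\dots,(b,0)$ occupy rows after $i$, so $i+j\le n$. If $j<0$, the $|j|$
non-empty groups $(b,0),\dots,(b,j+1)$ occupy rows before $i$, so $i+j\ge0$.
Hence this term dominates as $\tau\to0$, and $\Delta(\tau)\neq0$ for small
$\tau>0$.
\end{proof}

\end{document}
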